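\documentclass[11pt]{article}

\usepackage{fullpage, hyperref, amssymb, amsmath, amsthm, enumerate, algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\L{\mathcal{L}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\LP{\mathrm{LP}}
\def\err{\mathrm{err}}
\def\val{\mathrm{val}}
\def\supp{\mathrm{supp}}

\title{The Cutting Plane Method is Polynomial with Memory\\ and Exponential without It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandrasekaran, V\'egh and Vempala gave a polynomial cutting plane algorithm for perfect matchings. They asked whether the original method of Padberg and Rao is also polynomial, and whether polynomial convergence is possible for other combinatorial polytopes. We answer no to the first question and yes to the second. The deciding resource is the memory of the separation routine. For every polyhedron with a separation oracle, a routine that remembers enough about past LP optima converges in polynomially many iterations, without seeing the costs or the duals. Conversely, there are integer programs of Chv\'atal rank one on which \emph{every} routine that sees only the current LP optimum needs exponentially many iterations. This holds even if the routine is randomized, is computationally unbounded and returns exponentially many cuts at a time. In dimension $d$, polynomial convergence requires $\Omega(d/\log d)$ bits of memory.
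\end{abstract}

\section{Introduction}
Many linear programs of combinatorial optimization have too many constraints to write down. In practice they are solved by the cutting plane method of Dantzig, Fulkerson and Johnson \cite{DFJ} and Gomory \cite{Gomory}: solve a small relaxation, add constraints that its optimum violates, and solve again. How to find violated constraints is well understood. How often one has to solve again is not. No general bound is known for the standard loop \cite{DHHW}, and there is little theory on which cuts to choose \cite{DM}.

We study the method in the following form. A \emph{cut system} consists of a pointed polyhedron $P_0\subseteq\R^d$, $d\ge2$, given by an explicit list of inequalities, and a finite family $\A$ of further inequalities, called \emph{cuts}. All coefficients and right-hand sides are integers of absolute value at most $\Delta$. The set $P$ of points of $P_0$ that satisfy all cuts is nonempty, and we wish to minimize $c^Tx$ over $P$. For $\F\subseteq\A$, let $\LP(\F)$ be the problem of minimizing $c^Tx$ over the points of $P_0$ that satisfy $\F$. An \emph{iteration} of Algorithm~\ref{alg:cp} is one LP solve.

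\begin{algorithm}[ht]
\caption{The cutting plane method}\label{alg:cp}
\begin{enumerate}
\item Set $\F=\emptyset$.
\item {\bf Repeat:}
\begin{enumerate}
\item {\bf Solve.} Find an optimal solution $x$ to $\LP(\F)$. If $x\in P$, stop.
\item {\bf Separate.} Give $x$ to the separation routine. It returns one or more cuts of $\A$ violated by $x$. Add them to $\F$.
\item {\bf Manage cuts.} Optionally, replace $\F$ by any subset of the cuts returned so far.
\end{enumerate}
\end{enumerate}
\end{algorithm}

The classical test case is minimum-cost perfect matching. Here $P_0$ is the \emph{bipartite relaxation} $\{x\ge 0: x(\delta(v))=1\ \forall v\in V\}$, and $\A$ consists of Edmonds' \emph{blossom inequalities} $x(\delta(S))\ge1$ for odd sets $S$ \cite{Edmonds}. Padberg and Rao \cite{PR} showed how to separate these with a Gomory--Hu tree, and the resulting method is fast in experiments \cite{GrH}. Chandrasekaran, V\'egh and Vempala \cite{CVV} designed a different routine, based on dual solutions and a laminar family of earlier cuts, and proved that it needs $O(n\log n)$ iterations on an $n$-node graph. They left open the question that had motivated their work, namely to bound the number of iterations of the Padberg--Rao method. They also asked for efficient convergence on other polytopes, naming matroid intersection and the subtour polytope. More generally, they suggested that the method may be efficient for problems with a polynomial-size integer program and an integer hull that can be separated efficiently.

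\subsection{Main results}
The separation routines in this paper know the cut system. They learn about $c$ only through the points they are given. A routine has \emph{$b$ bits of memory} and \emph{width $K$} if it is a function of the following four inputs: the iteration number, a point $x\in P_0\setminus P$, a memory word in $\{0,1\}^b$, and a random string that is fixed at the start. Its output is a list of at most $K$ cuts violated by $x$, and the next memory word. The initial memory word is fixed. We place no limit on the computation within one call.

For example, the routines that return the most violated cut, the deepest cut, the $K$ sparsest cuts or a random sample of violated cuts all have $b=0$. So does any trained model that is applied to the current LP optimum.

As in \cite{CVV}, we work with costs for which
\begin{equation}\tag{$\star$}\label{uniq}
\text{every LP solved by the algorithm has a unique optimal solution.}
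\end{equation}
Thus the lower bounds below owe nothing to ties in the LP solver. For the upper bounds, (\ref{uniq}) is no restriction when $P_0$ is bounded. A solver that returns the lexicographically smallest optimum acts as a small perturbation of $c$, and the bounds do not depend on $c$.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item For cut systems given by a separation oracle for $\A$, there is a deterministic oracle-polynomial routine of width one with the following property. For every $c$ satisfying (\ref{uniq}), Algorithm~\ref{alg:cp} stops after $O(d^5\log(d\Delta))$ iterations, under any cut management that keeps the $d$ most recent cuts.

\item For all integers $k,g\ge1$ there is a cut system with $d=6kg+2$ and $\Delta=2$, in which $P_0$ has $O(d+k^2)$ constraints, $P$ is the integer hull of $P_0$, the cuts have Chv\'atal rank one, and separation takes linear time, with the following property. For every routine with $b$ bits of memory and width $K$ there is an integer cost vector, with $O(d)$ bits per entry and satisfying (\ref{uniq}), such that with probability at least
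\[
1-2^{b-g}K(8g+4)^k
\]
Algorithm~\ref{alg:cp} makes more than $2^k$ iterations, under any cut management.

\item The lower bound in (ii) also holds for a cut system in which $\A$ is the family of all blossom inequalities of a graph on $12kg+2$ nodes, and $P_0$ is the bipartite relaxation with $O(kg+k^2)$ side constraints.
\end{enumerate}
\end{theorem}

Take $g=\lceil 5k\log_2k\rceil$ with $k$ large. Then every routine with $b+\log_2K\le g/2$ needs $2^{\Omega(\sqrt{d/\log d})}$ iterations, except with probability $2^{-g/4}$. If instead $k$ grows slightly faster than $\log d$, we see that no routine with $b+\log_2K=o(d/\log d)$ is polynomial. This threshold is tight up to the logarithm for our instances, which $O(d)$ bits of memory solve in $O(d)$ iterations (Section~\ref{sec:ip}).

Part (i) covers every polytope with efficiently separable constraints of polynomial encoding length. For the intersection of two matroid polytopes on $d$ elements it gives $O(d^5\log d)$ iterations, each adding one violated rank constraint; the oracle is provided by \cite{Cunningham}.

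For the Padberg--Rao method no side constraints are needed. We make the usual convention that a maximum $s$--$t$ flow computation reports the set of nodes reachable from $s$ in the residual graph, or the set of nodes that can reach $t$. All other choices in building the Gomory--Hu tree \cite{GH} are arbitrary.

\begin{theorem}\label{thm:pr}
For every $k\ge1$ there is a planar graph of maximum degree three on $n=8k+2$ nodes, with nonnegative integer costs of $O(n)$ bits satisfying (\ref{uniq}), on which the Padberg--Rao method makes more than $2^k$ iterations from the bipartite relaxation. This holds whether one or all of the violated cuts of the Gomory--Hu tree are added, and under any cut management. It also holds for every routine that returns odd components of the support.
\end{theorem}

The routine behind Theorem~\ref{thm:main}(i) uses the ellipsoid method and is not meant to be practical. For the subtour polytope it is enough to remember a moving average of the LP optima.

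\begin{theorem}\label{thm:subtour}
Under (\ref{uniq}), Algorithm~\ref{alg:avg} solves the subtour LP on $n$ nodes with $O(n\log n)$ LP solves, adding $O(n^2)$ subtour constraints before each.
\end{theorem}

We point out the limits of the lower bounds. They concern routines that return violated members of $\A$ and do not read $c$. (A routine that reads $c$ can solve the problem privately and hand out an optimal basis.) In part (ii), $\A$ includes every facet of $P$ that is missing from $P_0$. For matchings without side constraints we do not obtain a bound against all memoryless routines, only against those of Theorem~\ref{thm:pr}. Some condition on ties between cuts is unavoidable there, since the cuts used in \cite{CVV} are also most violated ones.

\subsection{Related work}
Polynomial bounds for cutting plane algorithms are known for matchings \cite{CVV,Bunch,CCKW} and in the plane \cite{BCDJ}. The ellipsoid method \cite{GLS} and the method of \cite{DHHW} work with any separation oracle, but they choose their own query points and are not driven by the LP optimum.

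Lower bounds on the length of cutting plane proofs \cite{Pudlak,Dash} concern instances for which no short sequence of cuts exists. Each of our instances is solved by a single cut, and the difficulty is to find it. The classical bad example for Kelley's method \cite[Section 3.3.2]{Nesterov} concerns one fixed rule and uses a bad choice among tied optima. Counters with exponentially growing costs go back to Klee and Minty \cite{KM}. Closest in spirit to Theorem~\ref{thm:main}(ii) are the lower bounds of Disser, Loho, Maat and Mosis \cite{DLMM} for pivot rules with restricted information and memory, and the memory--query tradeoffs for convex optimization of Marsden, Sharan, Sidford and Valiant \cite{MSSV}. In the latter the algorithm chooses the points and an adversary chooses the cuts. Here the LP chooses the points and the algorithm chooses the cuts. We know of no earlier lower bound that holds for all memoryless separation routines.

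The upper bounds combine known ideas. Learning an unknown objective by cutting planes is a tool of online inverse optimization \cite{JRRW,Gollapudi}. Replacing an objective by an equivalent one of small size is due to Frank and Tardos \cite{FT}. Theorem~\ref{thm:subtour} combines in-out separation \cite{BN}, near-minimum cuts \cite{NNI}, which were used to approximate the subtour LP in \cite{CQ}, and Clarkson's way of collecting an optimal basis one constraint at a time \cite{Clarkson}.

\subsection{How an LP forgets}
Join two odd cycles by an expensive bridge and attach cheap ears to each. One blossom inequality, that of a cycle together with all its ears, forces the bridge. However, the LP optimum displays only the ears that it uses. The others appear as isolated edges. The inequality of the current odd cycle asks for one more ear. When the LP takes a more expensive ear it gives up the cheaper ones, because the new ear satisfies their cuts too. Hence the ears count in binary, although no cut is ever dropped. This is the mechanism of Theorem~\ref{thm:pr}.

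A cleverer routine would guess to which side each isolated edge belongs. To defeat all routines we make every such guess a coin toss, and add two kinds of constraints. \emph{Chain constraints} make the LP take the ears of one digit in a fixed order, so a cut is only as good as its first wrong guess. A few lucky guesses could still keep a cut active long enough to stop the lower digits from returning to zero. \emph{Reset constraints} prevent this. They hold all lower digits at their maximum during a stretch longer than any run of luck. Cuts generated in this stretch say nothing about the lower digits, and older cuts expire before it ends.

\subsection{Overview of the analysis}
All LPs in the lower bounds reduce to triangular systems, so their optima can be written down whichever cuts have been chosen. Each optimum is one of at most $(2g+1)^k$ points. This is few enough for a union bound over all points and all memory words, which shows that the routine never guesses $g$ consecutive hidden bits. The rest is a deterministic doubling argument.

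For the upper bound, the routine guesses the objective and returns the cuts that would be optimal for its guess. If the algorithm does not stop, the next LP optimum separates the guess from the true objective. This is what the ellipsoid method needs in the space of objectives.

\section{Triangular systems}\label{sec:tri}
Consider a finite system of inequalities $a^Ty\ge\beta$ in variables $y_1,\dots,y_N$, with $a\in\{0,\pm1\}^N\setminus\{0\}$ and $\beta\in\Z$. An inequality \emph{leads with} $y_i$ if $i$ is the least index with $a_i\ne0$. The system is \emph{triangular} if it includes $y\ge0$ and every leading coefficient is $+1$. Its \emph{greedy solution} $y^*$ is defined for $i=N,\dots,1$ as follows: $y^*_i$ is the least value that satisfies all inequalities leading with $y_i$, given $y^*_{i+1},\dots,y^*_N$.

\begin{lemma}\label{lem:tri}
The greedy solution is the unique minimizer of $\sum_i4^iy_i$ over a triangular system.
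\end{lemma}
\begin{proof}
Clearly $y^*$ is feasible. For each $i$ choose an inequality $(a^i)^Ty\ge\beta_i$ that leads with $y_i$ and is tight at $y^*$. The vectors $a^i$ form a basis, and $(4,4^2,\dots,4^N)=\sum_i\lambda_ia^i$ with $\lambda_i=4^i-\sum_{j<i}\lambda_ja^j_i$. By induction on $i$,
\[
|\lambda_i-4^i|\le \frac32\sum_{j<i}4^j<\frac{4^i}2 ,
\]
so every $\lambda_i$ is positive. For feasible $y$ we have $\sum_i4^i(y_i-y^*_i)=\sum_i\lambda_i((a^i)^Ty-\beta_i)\ge0$. Equality forces all $N$ chosen inequalities to be tight, that is, $y=y^*$.
\end{proof}

Fix $k,g\ge1$ and let $m=2kg$. A \emph{position} is a pair $(\ell,j)$ with \emph{level} $\ell\in[k]$ and $j\in[2g]$. We identify it with the index $2g(\ell-1)+j\in[m]$. Let $U\subseteq\R^m$ be the cone defined by $u\ge0$ and
\begin{align}
u_{\ell,j}&\ge u_{\ell,j+1} &&\forall\, \ell\in[k],\ j<2g,\tag{chain}\\
u_{\ell,2g}&\ge u_{\ell',1}-u_{\ell',g+1} &&\forall\, 1\le \ell<\ell'\le k.\tag{reset}
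\end{align}
A \emph{state} is a vector $h\in\{0,\dots,2g\}^k$ such that $1\le h_{\ell'}\le g$ implies $h_\ell=2g$ for all $\ell<\ell'$. Position $(\ell,j)$ is \emph{visible} in $h$ if $j\le h_\ell$. The indicator vector $\chi^h$ of the visible positions lies in $U$.

Fix a string $\theta\in\{0,1\}^m$, the \emph{secret}. The \emph{errors} of $\sigma\in\{0,1\}^m$ form the set $\err(\sigma)=\{i:\sigma_i\ne\theta_i\}$. A \emph{profile} is a vector $e\in\{1,\dots,2g+1\}^k$. It is \emph{clean at level $\ell$} if $e_\ell=2g+1$, and \emph{clean} if this holds at every level. The profile $e(\sigma)$ records the first error of $\sigma$ on each level: $e_\ell(\sigma)$ is the least $j$ with $(\ell,j)\in\err(\sigma)$, or $2g+1$ if there is none.

For a set $\E$ of profiles, define the state $h=H(\E)$ for $\ell=k,\dots,1$ as follows.
\begin{enumerate}[(H1)]
\item If $1\le h_{\ell'}\le g$ for some $\ell'>\ell$, then $h_\ell=2g$.
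\item Otherwise, consider the profiles $e\in\E$ that are clean at all levels below $\ell$, are not clean at $\ell$, and satisfy $e_{\ell'}>h_{\ell'}$ for all $\ell'>\ell$. Let $h_\ell$ be the largest $e_\ell$ among them, or $0$ if there are none.
\end{enumerate}

For $\Sigma\subseteq\{0,1\}^m$, a \emph{counter system} for $\Sigma$ is a system in variables $u_1,\dots,u_m,w,r_1,\dots,r_p$, in this order, of the form
\begin{equation}\label{eq:counter}
u\in U,\qquad w\ge0,\qquad r\ge0,\qquad \sum_{i\in\err(\sigma)}u_i+w+a_\sigma^Tr\ge1\quad\forall\sigma\in\Sigma,
\end{equation}
where the vectors $a_\sigma\in\{0,\pm1\}^p$ are arbitrary.

\begin{lemma}\label{lem:greedy}
A counter system is triangular, and its greedy solution has $r=0$. If $\theta\in\Sigma$, it has $w=1$ and $u=0$. Otherwise it has $w=0$ and $u=\chi^h$, where $h=H(\{e(\sigma):\sigma\in\Sigma\})$.
\end{lemma}
\begin{proof}
Chain and reset constraints lead with the variable on their left side. The inequality of $\sigma\ne\theta$ leads with $u_i$, where $i$ is its first error. The inequality of $\theta$ leads with $w$. So the system is triangular, $r=0$, and $w$ is $1$ or $0$ according to whether $\theta\in\Sigma$. If $w=1$, nothing forces any $u_i$ above zero.

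Let $w=0$, and suppose that $u$ agrees with $\chi^h$ on the levels above $\ell$. No constraint forces a variable of level $\ell$ above $1$. The right side of the reset constraint for $\ell<\ell'$ equals $1$ if $1\le h_{\ell'}\le g$, and $0$ otherwise. So in case (H1) we get $u_{\ell,2g}=1$, and the chain constraints fill the level. In case (H2), scan $j=2g,\dots,1$. The variables stay at zero until some $\sigma\in\Sigma$ has its first error at $(\ell,j)$ and has no visible error on the levels above $\ell$. This first happens at $j=h_\ell$, or never if $h_\ell=0$. From there on the chain constraints give the value $1$.
\end{proof}

\section{Analysis outline and proof of the main theorem}
The lower bounds rest on three lemmas. The first says that our two cut systems behave like counter systems. It is proved in Section~\ref{sec:instances}.

\begin{lemma}\label{lem:realize}
There are cut systems of the forms described in Theorem~\ref{thm:main}(ii) and (iii) with the following properties. Each contains distinct cuts $I_\sigma$, $\sigma\in\{0,1\}^m$. For every secret $\theta$ there are an integer cost vector $c_\theta$ with $O(d)$ bits per entry, and a point $x(h,\theta)\in P_0$ for every state $h$, such that:
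\begin{enumerate}[(a)]
\item For $\F=\{I_\sigma:\sigma\in\Sigma\}$, the optimum of $\LP(\F)$ with cost $c_\theta$ is unique. If $\theta\in\Sigma$, it lies in $P$. Otherwise it is $x(h,\theta)$ with $h=H(\{e(\sigma):\sigma\in\Sigma\})$.
\item The point $x(h,\theta)$ depends on $\theta$ only through the bits visible in $h$.
\item The cuts of $\A$ violated by $x(h,\theta)$ are exactly the $I_\sigma$ for which no error of $\sigma$ is visible in $h$.
\end{enumerate}
\end{lemma}

By (c), a cut $I_\sigma$ returned in state $h$ has $e_\ell(\sigma)>h_\ell$ on every level. The second lemma says that it cannot be right for much longer. Fix a routine and its random string. Call $\theta$ \emph{hard} if the following holds for every iteration number $t\le2^k$, every memory word and every state $h$: each cut $I_\sigma$ that the routine returns at $x(h,\theta)$ satisfies $e_\ell(\sigma)\le h_\ell+g$ for all $\ell$.

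\begin{lemma}\label{lem:guess}
A uniformly random secret is hard with probability at least $1-2^{b-g}K(8g+4)^k$.
\end{lemma}

The third lemma is purely combinatorial. A \emph{run} with $k$ levels is a sequence $(h^1,\E^1),\dots,(h^T,\E^T)$ of states $h^t$ and sets of profiles $\E^t$ such that for every $t$:
\begin{enumerate}[(R1)]
\item $h^t=H(\E)$ for some $\E\subseteq\E^1\cup\dots\cup\E^{t-1}$;
\item $h^t_\ell<e_\ell\le h^t_\ell+g$ for all $e\in\E^t$ and all levels $\ell$.
\end{enumerate}
The run is \emph{complete} if some $\E^t$ contains the clean profile.

\begin{lemma}\label{lem:run}
A complete run with $k$ levels has length at least $2^k$.
\end{lemma}

Lemmas~\ref{lem:guess} and~\ref{lem:run} are proved in Section~\ref{sec:slow}. The upper bound follows from the next lemma, proved in Section~\ref{sec:general}.

\begin{lemma}\label{lem:test}
In the setting of Theorem~\ref{thm:main}(i) there is a polytope $C\subseteq[-1,1]^d$, depending on $c$, of volume at least $2^{-O(d^3\log(d\Delta))}$, with the following property. Given a rational vector $\gamma$, a routine that does not know $c$ can in oracle-polynomial time, returning at most $d$ cuts one at a time, either bring Algorithm~\ref{alg:cp} to a stop or find a vector $f\ne0$ with $f^T\gamma'\ge f^T\gamma$ for all $\gamma'\in C$.
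\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\em (i)} We use the central-cut ellipsoid method \cite[Theorem 3.2.1]{GLS}. Suppose that each of its query points $\gamma$ is answered by a vector $f$ as in Lemma~\ref{lem:test}. Then, in polynomial time and after $O(d\log(1/\varepsilon)+d^2\log d)$ queries, it encloses $C$ in an ellipsoid of volume at most $\varepsilon$.

The routine runs this method with $\varepsilon$ equal to half the volume bound of Lemma~\ref{lem:test}, and answers the queries by that lemma. It pauses whenever it returns a cut and resumes at its next call. The ellipsoid method cannot finish, because $C$ has volume more than $\varepsilon$. Hence every call of the routine ends with a cut, and Algorithm~\ref{alg:cp} stops during one of the first $O(d^4\log(d\Delta))$ queries. Each query accounts for at most $d$ cuts.

{\em (ii), (iii)} Take the cut systems of Lemma~\ref{lem:realize} and the cost $c_\theta$. By (a), (c) and induction, every cut returned is some $I_\sigma$, and (\ref{uniq}) holds. Until $I_\theta$ has been returned, every LP optimum is a point $x(h,\theta)$. Such a point violates $I_\theta$, so the algorithm cannot stop earlier.

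Suppose that $\theta$ is hard and that $I_\theta$ is first returned in iteration $T\le2^k$. For $t\le T$, let $h^t$ be the state in iteration $t$ and let $\E^t$ be the set of profiles of the cuts returned in it. Then (R1) holds by (a), whatever the cut management does, and (R2) holds by (c) and hardness. The run is complete, since $e(\theta)$ is clean. Lemma~\ref{lem:run} gives $T=2^k$. So for a hard secret the algorithm makes more than $2^k$ iterations.

Lemma~\ref{lem:guess} holds for every random string. By averaging, some fixed $\theta$ is hard with probability at least $1-2^{b-g}K(8g+4)^k$ over the random string.
\end{proof}

\section{Slow progress}\label{sec:slow}

\begin{proof}[Proof of Lemma~\ref{lem:guess}]
Fix an iteration number $t\le2^k$, a memory word, a state $h$, a place in the output list and a level $\ell$. If $h_\ell>g$, then $e_\ell(\sigma)\le 2g+1\le h_\ell+g$ for every $\sigma$. So let $h_\ell\le g$, and condition on the bits of $\theta$ that are visible in $h$. By Lemma~\ref{lem:realize}(b) this fixes the input of the routine. It therefore fixes the cut $I_\sigma$ in the chosen place, if there is one.

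The event $e_\ell(\sigma)>h_\ell+g$ requires $\sigma$ and $\theta$ to agree at the positions $(\ell,h_\ell+1),\dots,(\ell,h_\ell+g)$. These are not visible, so the event has probability at most $2^{-g}$. The number of choices made at the start is at most $2^k\cdot2^b\cdot(2g+1)^k\cdot K\cdot k\le2^bK(8g+4)^k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:run}]
We use induction on $k$. For $k=0$ the only profile is the empty one, which is clean, and a complete run has length at least one.

Let $k\ge1$. To \emph{truncate} a state or a profile is to delete its coordinate $k$. Call a profile $e$ \emph{relevant} to a state $h$ if $e_k>h_k$ and $e$ fails to be clean at some level below $k$. We use the following observation, which is immediate from (H1) and (H2):
\begin{quote}
If $h=H(\E)$ and $h_k\notin\{1,\dots,g\}$, then the truncation of $h$ is $H(\E')$, where $\E'$ consists of the truncations of the profiles of $\E$ relevant to $h$.
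\end{quote}

Consider a complete run, and a time $\tau$ at which $\E^\tau$ contains the clean profile. By (R2), $h^\tau_k\ge g+1$. Let $t_1$ be the first time with $h^{t_1}_k>0$, and define the disjoint sets
\[
T_1=\{t:t<t_1\},\qquad T_2=\{t:h^t_k>g\}.
\]
We show that the truncated subsequences indexed by $T_1$ and by $T_2$ are both complete runs with $k-1$ levels. The lemma then follows by induction. Both subsequences inherit (R2).

For $T_1$, property (R1) follows from the observation, because $T_1$ is an initial segment on which $h_k=0$. The top level is always governed by (H2). Hence $h^{t_1}_k>0$ implies that some profile generated before time $t_1$ is clean at all levels below $k$. This gives completeness.

For $T_2$, completeness holds because $\tau\in T_2$. To check (R1), let $t\in T_2$, and let $e\in\E^{t'}$ with $t'<t$ be relevant to $h^t$. By the observation it suffices to show $t'\in T_2$. By (R2),
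\[
h^{t'}_k\ge e_k-g>h^t_k-g>0 .
\]
If $h^{t'}_k\le g$, then $h^{t'}_\ell=2g$ for all $\ell<k$ by (H1). By (R2), $e$ would then be clean at all levels below $k$, contrary to relevance. Hence $h_k^{t'}>g$.
\end{proof}

\section{The hard instances}\label{sec:instances}
We prove Lemma~\ref{lem:realize} for each of the two cut systems, and then Theorem~\ref{thm:pr}. The argument is the same each time. A linear map sends the feasible points of $\LP(\F)$ to solutions of a triangular system, and the cost is the objective of Lemma~\ref{lem:tri} composed with this map. If the greedy solution has exactly one feasible preimage, that preimage is the unique optimum.

\subsection{An integer program of Chv\'atal rank one}\label{sec:ip}
The variables are $s,v,z\in\R^m$ and $w,y\in\R$, so $d=3m+2=6kg+2$. Write $z_i^0=z_i$ and $z_i^1=z_i+2v_i$. The polyhedron $P_0$ is defined by
\[
s\in U,\qquad -s\le v\le s,\qquad z^0\ge0,\qquad z^1\ge0,\qquad w\ge0,\qquad w+\sum_iz_i=2y+1 .
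\]
It is pointed. The family $\A$ consists of the $2^m$ cuts
\begin{equation}\tag{$I_\sigma$}
w+\sum_iz_i^{\sigma_i}\ge1,\qquad \sigma\in\{0,1\}^m .
\end{equation}
A most violated cut is found in linear time, by choosing the smaller of $z_i^0$ and $z_i^1$ for each $i$.

\begin{claim}
The cuts $I_\sigma$ have Chv\'atal rank one, and $P$ is the integer hull of $P_0$.
\end{claim}
\begin{proof}
On $P_0$ the left side of $I_\sigma$ is nonnegative and equals $2(y+\sigma^Tv)+1$. Thus $y+\sigma^Tv\ge-1/2$ is valid for $P_0$, and rounding up the right side gives $I_\sigma$. In particular $P$ contains the integer hull.

Conversely, let $x\in P$, so that $w+\sum_i\min(z_i^0,z_i^1)\ge1$. Choose $\lambda_0\in[0,w]$ and $\lambda_i\in[0,\min(z_i^0,z_i^1)]$ with $\sum_{i=0}^m\lambda_i=1$. Let $\xi_0$ be the unit vector of $w$, and $\xi_i$ that of $z_i$. These are integer points of $P_0$. The vector $x-\sum_i\lambda_i\xi_i$ satisfies the homogeneous version of every constraint of $P_0$. So it lies in the recession cone of $P_0$, which is generated by integer vectors. Hence $x$ is in the integer hull.
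\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:realize} for part (ii)]
Given $\theta$, define
\[
u_i=2s_i,\qquad r_i=z_i^{\theta_i},\qquad r_{m+i}=u_i+z_i^{\theta_i}-z_i^{1-\theta_i}\qquad(i\in[m]).
\]
On $P_0$ we have $u\in U$ and $r\ge0$, since $r_{m+i}=2s_i\pm2v_i$. The cut $I_\sigma$ becomes
\[
\sum_{i\in\err(\sigma)}(u_i-r_{m+i})+w+\sum_{i=1}^mr_i\ge1 .
\]
So $(u,w,r)$ satisfies a counter system. Let $c_\theta$ be the objective of Lemma~\ref{lem:tri} for $(u,w,r)$, written in the original variables.

For $u\in U$ and $w\ge0$, the vector $(u,w,0)$ has exactly one preimage in $P_0$. It is given by
\[
s_i=u_i/2,\qquad z_i^{\theta_i}=0,\qquad z_i^{1-\theta_i}=u_i,
\]
with $v_i=(z_i^1-z_i^0)/2=\pm s_i$ and $y$ determined by the equation. Let $x(h,\theta)$ be the preimage of $(\chi^h,0,0)$. The preimage of $(0,1,0)$ is $\xi_0\in P$. Now (a) follows from Lemmas~\ref{lem:tri} and~\ref{lem:greedy}. If $i$ is not visible in $h$, then $s_i=v_i=z_i=0$ at $x(h,\theta)$ whatever $\theta_i$ is, which gives (b). The left side of $I_\sigma$ at $x(h,\theta)$ is the number of visible errors of $\sigma$, which gives (c).
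\end{proof}

The optimal solution $\xi_0$ and the values $c_\theta^Tx(h,\theta)$ do not depend on $\theta$. So the lower bound persists if the routine is told the final optimum and the current LP value.

On the other hand, $2m$ bits of memory suffice for these instances when all cuts are kept. The routine stores the bits of $\theta$ that have been visible so far and returns any $I_\sigma$ consistent with them. Unless $\sigma=\theta$, the next optimum makes an error of $\sigma$ visible, and this is a new bit.

\subsection{Blossom inequalities}\label{sec:blossom}
Take two disjoint cycles $C^0,C^1$, each with nodes $o,a_1,a_1',\dots,a_m,a_m'$ in this order. Join the two nodes $o$ by an edge, the \emph{bridge}, and let $w$ be its value. A \emph{pair} is an edge $pp'$ on two new nodes. To \emph{attach} it to slot $i$ of a cycle is to add the edges $a_ip$ and $p'a_i'$.

\begin{claim}\label{cl:ears}
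Suppose that every pair is attached to one slot, and every slot has at most one pair. Then a solution $x$ of the degree equations is determined by $w$ and the values $u=x(\delta(\{p,p'\}))$ of the pairs. If $w=1$ and every $u$ is $0$, it is a perfect matching. If $w=0$ and every $u$ is $0$ or $1$, it consists of two odd cycles with value $1/2$ and the pairs having $u=0$ with value $1$. These two cycles pass through the nodes of $C^0$ and $C^1$, respectively, and through their attached pairs with $u=1$.
\end{claim}
\begin{proof}
Let $u$ be the value of the pair in slot $i$, or $0$ if the slot is empty. The equations at $p$ and $p'$ give $x(a_ip)=x(p'a_i')=u/2$ and $x(pp')=1-u/2$. The equations at $a_i$ and $a_i'$ then show that the two cycle edges next to $a_ia_i'$ have equal values. By the equation at $o$, all such edges have value $(1-w)/2$. Hence $x(a_ia_i')=(1+w-u)/2$. These values satisfy all degree equations, and the claim follows.
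\end{proof}

In the second case of the claim, a set that splits a component of $\supp(x)$ has $x(\delta(S))\ge1$. So the violated blossom inequalities are those of the unions of components that contain exactly one of the two odd cycles. Note that $S$ and $V\setminus S$ give the same inequality.

\begin{proof}[Proof of Lemma~\ref{lem:realize} for part (iii)]
Take $m$ pairs $p_ip_i'$, and attach pair $i$ to slot $i$ of \emph{both} cycles. The graph has $6m+2=12kg+2$ nodes. Let $u_i=x(\delta(\{p_i,p_i'\}))$, and let $P_0$ be the bipartite relaxation with the side constraints $u\in U$. Let $I_\sigma$ be the blossom inequality of the set formed by $V(C^0)$ and the pairs with $\sigma_i=0$.

Given $\theta$, let $r_i$ be the total value of the two edges between pair $i$ and $C^{1-\theta_i}$. The edges at pair $i$ that cross the cut of $I_\sigma$ are those going to $C^{1-\sigma_i}$. Hence $I_\sigma$ reads
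\[
\sum_{i\in\err(\sigma)}(u_i-r_i)+w+\sum_{i\notin\err(\sigma)}r_i\ge1 ,
\]
and $(u,w,r)$ satisfies a counter system. Let $c_\theta$ be the objective of Lemma~\ref{lem:tri} for $(u,w,r)$, written in the edge variables.

If $r=0$, then pair $i$ is in effect attached only to $C^{\theta_i}$, and Claim~\ref{cl:ears} applies. So $(\chi^h,0,0)$ has exactly one preimage $x(h,\theta)$ in $P_0$, and the only preimage of $(0,1,0)$ is a perfect matching. This gives (a). A pair that is not visible is an isolated edge of $x(h,\theta)$ whatever $\theta_i$ is, which gives (b). The description of the violated blossom inequalities above gives (c).
\end{proof}

\subsection{The Padberg--Rao method}
The Padberg--Rao routine builds a Gomory--Hu tree for the capacities $x$, and returns violated blossom inequalities among the cuts defined by the tree edges. Each tree edge is created as follows. One chooses a class $X$ of the current partition of $V$ and contracts the node set of each subtree hanging from $X$. One then computes a minimum cut between two nodes of $X$. This cut, with the contractions undone, is the cut of the new tree edge from then on.

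\begin{claim}\label{cl:gh}
The cut of every tree edge has a side that lies in one component of $\supp(x)$.
\end{claim}
\begin{proof}
We use induction on the order of creation. Each contracted set is a side of an earlier cut. Suppose first that each of them lies in one component. The set reported by the flow computation is connected in the support of the contracted graph. So it lies in one component when the contractions are undone. Otherwise, some contracted set $Y$ does not lie in one component, and then $V\setminus Y$ does. The side of the new cut that avoids $Y$ is a subset of $V\setminus Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pr}]
Use the two cycles of Section~\ref{sec:blossom} with $k$ slots each, and attach a separate pair to every slot. The graph is planar, has maximum degree three and has $8k+2$ nodes. Let $u_i^\alpha$ be the value of the pair in slot $i$ of $C^\alpha$. The cost is the objective of Lemma~\ref{lem:tri} for $(u^0_1,\dots,u^0_k,u^1_1,\dots,u_k^1,w)$. For $T\subseteq[k]$, the blossom inequality of $V(C^\alpha)$ together with its pairs in $T$ is
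\begin{equation}\label{eq:pr}
\sum_{i\notin T}u_i^\alpha+w\ge1 .
\end{equation}

Any family of these inequalities, with nonnegativity, is triangular and has a $0/1$ greedy solution. If the family contains an inequality with $T=[k]$, then $w=1$ and $u=0$. Otherwise $w=0$. By Claim~\ref{cl:ears} the greedy solution has exactly one feasible preimage, which is therefore the unique LP optimum. When $w=0$, the violated sets are unions of components. By Claim~\ref{cl:gh}, the routine can only return the inequalities of the two odd cycles. These are of the form (\ref{eq:pr}), with $T=T^\alpha:=\{i:u_i^\alpha=1\}$. So no other inequalities ever occur.

Let $\val(T)=\sum_{i\in T}2^{i-1}$. We show by induction that in iteration $t\le2^k$ we have $w=0$ and $\val(T^\alpha)\le t-1$ for both $\alpha$. All sets $T$ returned earlier have $\val(T)\le t-2$. In particular none is $[k]$, so $w=0$. The set of value $t-1$ is contained in none of them, so its indicator vector satisfies all inequalities present for $C^\alpha$. The cost orders the subsets of $[k]$ in the same way as $\val$. Hence $\val(T^\alpha)\le t-1$ by Lemma~\ref{lem:tri}. Thus the first $2^k$ LP optima all violate a blossom inequality.
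\end{proof}

The routine of \cite{CVV} enlarges each odd cycle by the retained sets that it meets. Theorem~\ref{thm:pr} shows that this step cannot be replaced by any rule for dropping cuts.

\section{Convergence with memory}

\subsection{General cut systems}\label{sec:general}
We use the following facts from \cite[Section 6.5]{GLS}. Let a nonempty rational polytope in $\R^d$ be given by a separation oracle whose answers have a known bound on their encoding length, and let $\gamma$ be rational. In oracle-polynomial time one can find a vertex $v$ minimizing $\gamma^Tx$. One can also find at most $d$ inequalities returned by the oracle that have $\gamma^Tx\ge\gamma^Tv$ as a nonnegative combination.

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Let $D=d!\,\Delta^d$ and $P'=P\cap[-D,D]^d$. By (\ref{uniq}), every LP optimum is a vertex of its LP. By Cramer's rule it lies in $[-D,D]^d$, and its coordinates have a common denominator at most $D$. The same holds for the vertices of $P$, so $P'\ne\emptyset$, and for the vertices of $P'$. Hence, if $v$ is a vertex of $P'$ and $x\neq v$ is an LP optimum, then $v-x$ is a positive multiple of an integer vector with entries at most $R=2D^3$ in absolute value. Define
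\[
Q=\{q\in\Z^d:\|q\|_\infty\le R,\ c^Tq>0\},\qquad C=\{\gamma'\in[-1,1]^d: q^T\gamma'\ge0\ \ \forall q\in Q\}.
\]

We first bound the volume of $C$. The finite system $q^T\gamma'\ge1$, $q\in Q$, is solved by a large multiple of $c$. By Cramer's rule it has a solution $\gamma^*$ with $\|\gamma^*\|_\infty\le M=d!\,R^d$. Every $\gamma'$ with $\|\gamma'-\gamma^*\|_\infty\le1/(dR)$ satisfies $q^T\gamma'\ge0$ for all $q\in Q$. Scaling by $1/(M+1)$, we see that $C$ contains a cube of side $2/(dR(M+1))=2^{-O(d^2\log(d\Delta))}$. The volume bound follows.

Given $\gamma$, the routine computes a vertex $v$ of $P'$ minimizing $\gamma^Tx$. It also computes a set $\B$ of at most $d$ inequalities, taken from $P_0$, $\A$ and the box, that imply $\gamma^Tx\ge\gamma^Tv$. As long as the current LP optimum violates a member of $\B$, the routine returns one such member. This member belongs to $\A$, since LP optima lie in $P_0$ and in the box. The $d$ most recent cuts are kept, so no member is returned twice.

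Thus, after at most $d$ cuts, either the algorithm has stopped or the current optimum $x\notin P$ satisfies $\B$. In the latter case let $f=v-x\neq0$. Then $f^T\gamma\le0$. The point $v$ is feasible for the current LP, whose unique optimum is $x$, so $c^Tf>0$. Therefore $f$ is a positive multiple of a vector in $Q$, and $f^T\gamma'\ge0\ge f^T\gamma$ for all $\gamma'\in C$.
\end{proof}

\subsection{The subtour polytope}
On the complete graph with $n\ge3$ nodes, let $P_0=\{x\ge0:x(\delta(v))=2\ \forall v\in V\}$. Let $\A$ consist of the constraints $x(\delta(S))\ge2$ for $\emptyset\ne S\subsetneq V$. We identify a set with its constraint.

\begin{algorithm}[ht]
\caption{Separating the moving average}\label{alg:avg}
\begin{enumerate}
\item Set $\F=\emptyset$ and $y(e)=2/(n-1)$ for every edge $e$.
\item {\bf Repeat:}
\begin{enumerate}
\item Add to $\F$ all sets $S$ with $y(\delta(S))<8/3$.
\item Find an optimal solution $x$ to $\LP(\F)$. If $x\in P$, stop.
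\item Replace $y$ by $\frac34y+\frac14x$.
\end{enumerate}
\end{enumerate}
\end{algorithm}

We need two known facts. In a connected weighted graph, the cuts of value less than $4/3$ times the minimum number $O(n^2)$ and can be listed in polynomial time \cite{NNI}. Also, the subtour LP has an optimal dual solution with laminar support \cite{CFN}. So there is a family $\L$ of at most $2n$ sets such that $\LP(\L)$ has the same value $\mathrm{OPT}$ as the subtour LP.

\begin{proof}[Proof of Theorem~\ref{thm:subtour}]
Let $y_t$, $\F_t$ and $x_t$ be the values at the $t$-th LP solve. We first show that $y_t\in P$ for all $t$. This holds for $y_1$. If $y_t(\delta(S))\ge8/3$, then $y_{t+1}(\delta(S))\ge\frac34\cdot\frac83=2$. Otherwise $S\in\F_t$, and both $y_t$ and $x_t$ satisfy its constraint. So the minimum cut value of $y_t$ is always $2$, and step (a) adds $O(n^2)$ sets in polynomial time.

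Let $p=\lceil\log_{4/3}(2n)\rceil$, and suppose that none of $x_t,\dots,x_{t+p-1}$ lies in $P$. By (\ref{uniq}), each of them costs less than $\mathrm{OPT}$. We have
\[
y_{t+p}=\lambda y_t+(1-\lambda)\bar x,\qquad \lambda=(3/4)^p\le\frac1{2n},
\]
where $\bar x$ is a convex combination of $x_t,\dots,x_{t+p-1}$. The point $\bar x$ lies in $P_0$, satisfies $\F_t$ and costs less than $\mathrm{OPT}$. So it violates some $S\in\L\setminus\F_t$. Since $y_t(\delta(S))\le y_t(E)=n$, we get $y_{t+p}(\delta(S))<\frac12+2<\frac83$, and therefore $S\in\F_{t+p}$. Thus every $p$ solves bring a new member of $\L$ into $\F$, and the algorithm stops within $(2n+1)p$ solves.
\end{proof}

Step (a) may add constraints that the current optimum satisfies. To obtain a routine in the sense of Algorithm~\ref{alg:cp}, keep $\F$ in memory, return its members only when they are violated, and update $y$ whenever the LP optimum satisfies all of them. With all cuts kept, this takes $O(n^3\log n)$ iterations of one cut each.

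\section{Open Questions}
Can the side constraints be removed from Theorem~\ref{thm:main}(iii)? They tie together ears on opposite sides of the bridge, and we do not know how to do this with the degree equations alone. We do not even know whether adding a uniformly random violated blossom inequality is polynomial.

Our costs have linearly many bits, as do the perturbed costs of \cite{CVV}. It would be interesting to know how the Padberg--Rao method behaves for polynomially bounded costs with unique optima, or for randomly perturbed costs. A positive result would explain the experiments.

Finally, the routine of Theorem~\ref{thm:main}(i) stores an ellipsoid, while the lower bound on memory is only nearly linear. Is nearly linear memory always enough when $\Delta$ is constant? Is there a rule for matroid intersection as simple as Algorithm~\ref{alg:avg}?

\end{document}
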